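# Joints of optimal order and sharp generalized books from the p-spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Nikiforov proved that an $n$-vertex graph whose $p$-spectral radius exceeds that of the Turán graph $T_r(n)$ has an edge in more than $n^{r-1}/r^{r^6p/(p-1)}$ copies of $K_{r+1}$. For large $n$ we improve this to $c_p(n/r)^{r-1}$, with $c_p>0$ independent of $r$. This order is optimal, and it is new even for Erdős's 1969 problem, in which the hypothesis is on the number of edges. We find the exact constant for every $r$ when $p$ is close to $1$, and for $r=2$ when $p\ge 3/2$. We also extend Edwards' $n/6$ book theorem to all $r$, with the sharp constant $\frac{r-1}{r(r+1)}$, whenever $p\ge 1+\frac{3}{2r+2}$.

## 1. Introduction

Let $G$ be a graph of order $n$. For $x\in\mathbb R^{V(G)}$ put $P(x)=2\sum_{uv\in E(G)}x_ux_v$. For $1<p\le\infty$, the *$p$-spectral radius* and its normalization are
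$$\lambda^{(p)}(G)=\max_{\|x\|_p=1}P(x),\qquad \rho_p(G)=\frac{\lambda^{(p)}(G)}{n^{2-2/p}}.$$
Thus $\lambda^{(2)}$ is the spectral radius and $\lambda^{(\infty)}=2e(G)$. Unless stated otherwise $r\ge2$. We write
$$\theta=1-\frac1r,\qquad q=\frac p{p-1}.$$

The *joint size* $\mathrm{js}_{r+1}(G)$ is the largest number of copies of $K_{r+1}$ sharing an edge. The *generalized book size* $\mathrm{bk}_r(G)$ is the largest number of copies of $K_{r+1}$ sharing a $K_r$.

Call $G$ *admissible* if $\lambda^{(p)}(G)\ge\lambda^{(p)}(T_r(n))$ and $G\ne T_r(n)$. Taking minima over admissible graphs of order $n$, define
$$J(r,p)=\liminf_{n\to\infty}\ \min_G\frac{\mathrm{js}_{r+1}(G)}{n^{r-1}},\qquad B(r,p)=\liminf_{n\to\infty}\ \min_G\frac{\mathrm{bk}_r(G)}{n}.$$
Note that $J(2,p)=B(2,p)$. By Lemma 6 below, requiring strict inequality in the definition of admissibility gives the same constants.

### Previous results

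Erdős [6] proved that $J(r,\infty)>0$, and wrote that he could not determine the best constant for $r\ge3$. The best bounds I know for general $r$ are the following.

| Range | Bound | Source |
|---|---|---|
| $p=\infty$ | $J(r,\infty)\ge r^{-r-5}$ | Bollobás and Nikiforov [4] |
| $p=2$ | $J(r,2)\ge r^{-2r-4}$ | Nikiforov [12] |
| $p>1$ | $J(r,p)\ge r^{-r^6p/(p-1)}$ | Kang and Nikiforov [7] |

For $p=\infty$, Conlon, Fox and Sudakov [5] obtained joints of order $(n/r)^{r-1}$ under the extra assumption that $G$ has $o(n^{r+1})$ copies of $K_{r+1}$.

For $r=2$, Edwards, and independently Khadžiivanov and Nikiforov, proved that $J(2,\infty)=1/6$; see [3]. Recently Li, Liu and Ning [9], building on [13], solved a problem of Zhai and Lin by proving that $J(2,2)=1/6$. They also showed that $\mathrm{bk}_2(G)\ge\lambda^{(2)}(G)-n/3$ for admissible $G$. For $r\ge3$, generalized books of size $\Omega_r(n)$ are known (see [10]), but I know of no earlier exact value of $B(r,p)$ or $J(r,p)$.

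### New results

The next three theorems hold for every $n$. Put
$$\kappa_p=\frac1{p-1}\ \ (1<p\le2),\qquad \kappa_p=1\ \ (2<p<\infty),\qquad \kappa_\infty=0.$$

**Theorem 1.** If $1<p\le\infty$ and $\rho_p(G)>1-1/r$, then
$$\mathrm{js}_{r+1}(G)>\frac{\mathrm e^{-\kappa_p}}{30}\Big(\frac nr\Big)^{r-1}.$$

**Theorem 2.** If $1+\frac3{2r+2}\le p\le\infty$ and $\rho_p(G)>1-1/r$, then
$$\mathrm{bk}_r(G)>\frac{r-1}{r(r+1)}\,n.$$
Moreover, if $\rho_2(G)>1-1/r$, then $\mathrm{bk}_r(G)\ge\lambda^{(2)}(G)-\frac{r-1}{r+1}n$.

**Theorem 3.** For each $r$ there is $p_0(r)>1$ such that, if $1<p\le p_0(r)$ and $\rho_p(G)>1-1/r$, then
$$\mathrm{js}_{r+1}(G)\ge\frac{\lambda^{(p)}(G)^{q(r-1)/2}}{(r-1)!}.$$

Together with the constructions in Section 6, these theorems give the following.

**Corollary 4.**

(a) For all $r\ge2$ and $1<p\le\infty$,
$$\frac{\mathrm e^{-\kappa_p}}{30}\,r^{1-r}\le J(r,p)\le\frac13\,r^{1-r}.$$

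(b) If $p\ge1+\frac3{2r+2}$, then $B(r,p)=\frac{r-1}{r(r+1)}$. In particular, $J(2,p)=1/6$ for all $p\ge3/2$. If $p\le1+\frac1{2r}$, then $B(r,p)<\frac{r-1}{r(r+1)}$.

(c) If $1<p\le p_0(r)$, then
$$J(r,p)=\frac1{(r-1)!}\Big(1-\frac1r\Big)^{\frac{p(r-1)}{2(p-1)}}.$$

Part (a) determines Erdős's constant $J(r,\infty)$ to within a factor of $10$ for every $r$; the previous gap was of order $r^6$. Part (c) shows that exponential decay in $1/(p-1)$ is unavoidable. The exact value of $J(r,p)$ remains open outside the ranges in (b) and (c), in particular for $r\ge3$ and $p=\infty$.

## 2. Preliminaries

A *weighting* of $G$ is a vector $w\ge0$ indexed by $V=V(G)$. Write
$$w(S)=\sum_{v\in S}w_v,\qquad |w|=w(V),\qquad w^S=\prod_{v\in S}w_v.$$
Let $k_j(w)$ be the sum of $w^Q$ over all $j$-cliques $Q$. We use the following known facts.

* If the support of $w$ spans no $K_{r+1}$, then $P(w)\le\theta|w|^2$ (Motzkin and Straus [11]).
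* The quantity $\rho_p(G)$ is nonincreasing in $p$, and $\theta-\frac r{4n^2}\le\rho_p(T_r(n))\le\theta$ (see [7]).
* Every admissible graph contains $K_{r+1}$ ([7, Theorem 1]; for $p=\infty$ this is Turán's theorem).

For $1<p<\infty$, the maximum $\lambda=\lambda^{(p)}(G)$ is attained at a vector $x\ge0$. By Lagrange's method,
$$\lambda x_v^{p-1}=x(N(v))\qquad(v\in V).\tag{1}$$

**Lemma 5.** Let $1<p<\infty$, let $\rho=\rho_p(G)>0$, and let $x$ be as in (1). Put $\pi=x/|x|$, $d=P(\pi)$ and $D(v)=\pi(N(v))$. Then
$$d=\rho\Big(\frac1n\sum_v(n\pi_v)^p\Big)^{2/p}\ge\rho,\qquad \pi_v=\lambda^{-q/2}d^{1-q/2}D(v)^{q-1}.\tag{2}$$
If $p\le2$, then $n\pi_v\le\rho^{-1/(p-1)}$ for all $v$.

*Proof.* The first identity is $d=\lambda\|\pi\|_p^2$, and $d\ge\rho$ follows from the power mean inequality. By (1), $x_v=(|x|D(v)/\lambda)^{q-1}$. Since $|x|^2=\lambda/d$, this gives the second identity.

If $p\le2$, then $q\ge2$, so $d^{1-q/2}\le\rho^{1-q/2}$. As $\lambda^{q/2}=\rho^{q/2}n$ and $D(v)\le1$, we get $n\pi_v\le\rho^{1-q}$. ∎

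The next lemma passes from admissibility to the hypothesis $\rho_p>\theta$. To *clone* a vertex is to add a new vertex with the same neighbourhood.

**Lemma 6.** Fix $r$ and $1<p\le\infty$. There is a constant $m$ such that every admissible graph $G$ of sufficiently large order can be turned into a graph $G'$ with $\rho_p(G')>\theta$ by deleting one vertex or adding $m$ clones. Moreover,
$$\mathrm{js}_{r+1}(G')\le\mathrm{js}_{r+1}(G)+m(n+m)^{r-2},\qquad \mathrm{bk}_r(G')\le\mathrm{bk}_r(G)+m.$$

*Proof.* We have $\rho:=\rho_p(G)\ge\theta-r/(4n^2)$, and $G$ contains an $(r+1)$-clique $Q$. First let $p<\infty$. Take $x$ as in (1), and let $K=K(r,p)$ be a large constant.

Suppose that $\sigma:=x_v^p\le(1-K/n)/n$ for some $v$. By (1), deleting this coordinate changes $P(x)$ to $\lambda(1-2\sigma)$. Hence, as in [7],
$$\rho_p(G-v)\ge\frac{\rho(1-2\sigma)}{(1-\sigma)^{2/p}(1-1/n)^{2/q}}=\rho\Big(1+\frac2q\Big(\frac1n-\sigma\Big)+O(n^{-2})\Big),$$
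with an absolute implied constant. This exceeds $\theta$ if $K$ is large enough.

Otherwise every $x_v$ exceeds the number $z$ defined by $z^p=(1-K/n)/n$. Clone each vertex of $Q$ exactly $t$ times, and give each clone weight $z$. Put $m=(r+1)t$ and $u=mz^p\le m/n$. The new vector has $p$-norm $(1+u)^{1/p}$. By (1), its quadratic form is at least
$$\lambda(1+2u)+\frac r{r+1}m^2z^2\ge\lambda(1+2u)+\frac r{r+1}u^2n^{2/q}.$$
Therefore
$$\Big(1+\frac mn\Big)^2\rho_p(G')\ge\rho(1+2u)+\frac r{r+1}u^2\ge\theta\Big(1+\frac mn\Big)^2+\frac{\Delta-o(1)}{n^2},$$
where $\Delta=\frac{m^2}{r(r+1)}-2Km-\frac r4$. Choose $t$ so that $\Delta>0$.

For $p=\infty$, take $K=r$. If some vertex has degree at most $\theta n-K$, deleting it gives $2e(G')>\theta(n-1)^2$. Otherwise the same cloning gives $2e(G')\ge\theta(n+m)^2+\Delta$.

The last assertion holds because a clone has the same neighbours in $V(G)$ as its original. ∎

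## 3. Joints: proof of Theorem 1

Let $r\ge1$. An *$r$-cover* is a function $\omega:E(G)\to[0,\infty)$ whose sum over the edges of every $(r+1)$-clique is at least $1$. For a weighting $w$, put
$$s_r(w)=P(w)-\Big(1-\frac1r\Big)|w|^2,\qquad \tau_r(w)=\min_{\omega}\sum_{e\in E(G)}\omega(e)w^e,$$
where the minimum is over $r$-covers. We may assume $\omega\le1$, so $\tau_r$ is continuous. Deleting vertices of weight zero changes neither quantity.

**Proposition 7.** For every $r\ge1$ and every nonzero weighting $w$ of a graph,
$$k_{r+1}(w)\ge\Big(\frac{|w|}r\Big)^{r-1}\Big(\frac{s_r(w)}5+\frac{\tau_r(w)}{30}\Big).$$

This is modelled on the supersaturation–stability theorem of Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh [1]. Their theorem uses the distance from being $r$-partite in place of $\tau_r$, and its coefficient is exponentially smaller in $r$. Li, Feng and Peng [8] used that approach to reprove the $n/6$ theorem.

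As in [1], we induct by passing to neighbourhoods. The new point is that the terms gained in the induction step pay for an explicit cover. This prevents the constants from decaying with $r$.

We need a weighted form of an inequality of Bollobás [2], and include the standard proof.

**Lemma 8.** If $|w|=r$, then $k_{r+1}(w)\ge\big(\frac r{r+1}\big)^rs_r(w)$.

*Proof.* Minimize the difference of the two sides subject to $|w|=r$, and choose a minimizer with smallest support. The difference is affine when weight is moved between two nonadjacent vertices, so the support is a clique.

For two vertices $u,v$ of the support, with $w_u+w_v$ and all other weights fixed, the difference is affine in $w_uw_v$. The coefficient is negative, by minimality of the support, so $w_u=w_v$. Thus $w=r/m$ on some $m$-clique, and $s_r(w)=r(1-r/m)$.

If $m\le r$, there is nothing to prove. If $m\ge r+1$, then
$$\frac{k_{r+1}(w)}{s_r(w)}=\frac{r^r}{(r+1)!}\prod_{i=1}^{r-1}\Big(1-\frac im\Big)\ge\Big(\frac r{r+1}\Big)^r.\qquad∎$$

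*Proof of Proposition 7.* For $r=1$ we have $s_1=2k_2$ and $\tau_1=k_2$, so the claim holds. Let $r\ge2$, assume the claim for $r-1$, and suppose that it fails for a weighting $w_0$.

The function
$$R(w)=\Big(\frac r{|w|}\Big)^{r-1}k_{r+1}(w)-\frac{s_r(w)}5-\frac{\tau_r(w)}{30},\qquad R(0)=0,$$
is continuous and homogeneous of degree $2$. Minimize it over $0\le w\le w_0$, rescale, and delete the vertices of weight zero. This gives a positive weighting $w$ with
$$|w|=r,\qquad R(w)<0,\qquad R(w')\ge R(w)\ \text{ whenever }0\le w'\le w.$$
Write
$$Z=k_{r+1}(w),\qquad s=s_r(w),\qquad \tau=\tau_r(w),\qquad \Psi=\frac s5+\frac\tau{30}.$$
Then $0\le Z<\Psi$. We shall derive the contradiction $Z\ge\Psi$.

**Notation.** Write $\int f=\sum_vw_vf(v)$. Let $M_v=V\setminus N(v)$; this set contains $v$. Define
$$h(v)=w(M_v),\qquad g(v)=h(v)-1,$$
$$a(v)=2\sum_{e\in E(G[M_v])}w^e,\qquad b(v)=\sum_{\substack{x\in M_v,\ y\in N(v)\\ xy\notin E(G)}}w_xw_y.$$
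Put $\gamma=g^2+b$ and $\Gamma=\int\gamma$. We have $\int h=r^2-P(w)=r-s$, so $\int g=-s$.

Counting nonadjacent ordered pairs, including equal pairs, whose first vertex is in $M_v$ gives
$$\sum_{x\in M_v}w_xh(x)=h(v)^2-a(v)+b(v).\tag{3}$$
Equivalently, $b(v)-a(v)=\sum_{x\in M_v}w_x(h(x)-h(v))$. The relation $x\in M_v$ is symmetric, so every $F:V\to\mathbb R$ satisfies
$$\int F\,(b-a)=\frac12\sum_v\sum_{x\in M_v}w_vw_x\,(F(v)-F(x))\,(h(x)-h(v)).$$
Consequently
$$\int a=\int b,\qquad\text{and}\qquad\int Fa\le\int Fb\ \text{ if $F$ is a nonincreasing function of $h$.}\tag{4}$$

**Step 1: $\Psi$ and $s$ are small.** The constant cover $\omega=1/\binom{r+1}2$ gives
$$\tau\le\frac{P(w)}{r(r+1)}=\frac{r-1}{r+1}+\frac s{r(r+1)}.$$
In particular $\tau<1$, since $P(w)\le r^2$. By Lemma 8 and $\mathrm e<11/4$, we have $s\le\frac{11}4Z\le\frac{11}4\Psi$. Substituting this into the definition of $\Psi$ yields
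$$\Psi\le\frac2{27}\tau.\tag{5}$$

If $s>0$, then $s\le\frac{11}{54}\tau\le\frac{11}{54}\big(\frac{r-1}{r+1}+\frac s6\big)$, so $s\le\frac{r-1}{4(r+1)}$. It follows that
$$\frac s{(r-1)(1-s)}\le\frac1{3r+5}\le\frac1{11}.$$
Thus, whatever the sign of $s$, we have $s<1$ and
$$1-\frac{r-2}{r-1}s\le\frac{12}{11}(1-s).\tag{6}$$

**Step 2: $g(v)<3/11$ for every $v$.** Let $w'$ be obtained from $w$ by decreasing $w_v$ by $\varepsilon$, where $0<\varepsilon<w_v$. Then
$$k_{r+1}(w')\le Z,\qquad s_r(w')=s+2\varepsilon g(v)+O(\varepsilon^2).$$

Let $\omega$ be an optimal cover for $w'$. Resetting $\omega$ to $1/r$ on all edges at $v$ gives another cover, so optimality implies
$$\sum_{u\in N(v)}\omega(uv)w_u\le\frac{w(N(v))}r\le1.$$
Using $\omega$ as a cover for $w$ therefore gives $\tau\le\tau_r(w')+\varepsilon$. Hence
$$0\le R(w')-R(w)\le\varepsilon\Big(Z-\frac25g(v)+\frac1{30}\Big)+O(\varepsilon^2).$$
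By (5), $g(v)\le\frac52\big(\frac2{27}+\frac1{30}\big)=\frac{29}{108}<\frac3{11}$.

**Step 3: an explicit cover.** We show that
$$(1-s)\tau\le\frac{13}8\Gamma.\tag{7}$$
Put $\phi=2-h=1-g$. Then $\phi>0$ by Step 2, and $\int\phi=r+s$. By (3),
$$\sum_{x\in M_v}w_x\phi(x)=2h(v)-h(v)^2+a(v)-b(v)\ge1-\gamma(v).\tag{8}$$
For each edge $uv$ define
$$\omega(uv)=\sum_{x\in M_u\cap M_v}w_x\phi(x)+\frac{\gamma(u)+\gamma(v)}r.$$

Let $Q$ be an $(r+1)$-clique, and let $m(x)$ be the number of $v\in Q$ with $x\in M_v$. Since $\binom m2\ge m-1$, inequality (8) gives
$$\sum_{e\subset Q}\omega(e)=\int\phi\binom m2+\sum_{v\in Q}\gamma(v)\ge\int\phi m-\int\phi+\sum_{v\in Q}\gamma(v)\ge(r+1)-(r+s).$$
So $\omega/(1-s)$ is an $r$-cover, and
$$(1-s)\tau\le\sum_e\omega(e)w^e\le\frac12\int\phi a+\Gamma.$$

If $g(v)\ge0$, then $\phi(v)a(v)\le a(v)$. If $g(v)<0$, then $a(v)\le h(v)^2\le1$, so at $v$ we have $-ga\le g^2+a^2/4\le g^2+a/4$. In both cases $\phi a\le\frac54a+g^2$. By (4), $\int\phi a\le\frac54\Gamma$, which proves (7).

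**Step 4: passing to neighbourhoods.** Let $w_{[v]}$ be the restriction of $w$ to $G[N(v)]$. Its total weight is $r-1-g(v)>0$. The nonadjacent ordered pairs in $N(v)$ have total weight
$$(r-s)-\big(h(v)^2-a(v)\big)-2b(v).$$
Therefore, with all functions evaluated at $v$,
$$s_{r-1}(w_{[v]})=\frac{(r-1-g)^2}{r-1}-(r-s)+h^2-a+2b\ge s+g^2+2b-a.$$

Every $(r+1)$-clique has an edge in $M_v$ or an $r$-clique in $N(v)$. So an $(r-1)$-cover of $G[N(v)]$ extends to an $r$-cover of $G$ by taking the value $1$ on edges inside $M_v$ and $0$ on the remaining edges. Hence
$$\tau_{r-1}(w_{[v]})\ge\tau-\frac{a(v)}2.$$

Put $F=\big(1-\frac g{r-1}\big)^{r-2}$, a nonincreasing function of $h$. By Bernoulli's inequality and Step 2,
$$F\ge1-\frac{r-2}{r-1}g\ge\frac8{11},\qquad\int F\ge r+\frac{r-2}{r-1}s.$$
The induction hypothesis and (4) now give
$$\begin{aligned}(r+1)Z=\sum_vw_v\,k_r(w_{[v]})&\ge\int F\Big(\Psi+\frac{g^2+2b-a}5-\frac a{60}\Big)\\&\ge\Psi\int F+\frac{11}{60}\int F\gamma\\&\ge\Big(r+\frac{r-2}{r-1}s\Big)\Psi+\frac2{15}\Gamma.\end{aligned}$$
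On the other hand, (5), (6) and (7) give
$$\Big(1-\frac{r-2}{r-1}s\Big)\Psi\le\frac{12}{11}\cdot\frac2{27}\cdot\frac{13}8\,\Gamma=\frac{13}{99}\Gamma\le\frac2{15}\Gamma.$$
Thus $(r+1)Z\ge(r+1)\Psi$, a contradiction. ∎

**Corollary 9.** Let $r\ge2$ and $P(w)>\theta|w|^2$. Then there is an edge whose common neighbourhood contains $(r-1)$-cliques of total weight more than $\frac1{30}(|w|/r)^{r-1}$.

*Proof.* Let $T$ be the largest such total weight, and let $\omega$ be an optimal $r$-cover. Summing over $(r+1)$-cliques $Q$,
$$k_{r+1}(w)\le\sum_Qw^Q\sum_{e\subset Q}\omega(e)\le T\,\tau_r(w).$$
Since $s_r(w)>0$, Proposition 7 gives $k_{r+1}(w)>\frac1{30}(|w|/r)^{r-1}\tau_r(w)$. Hence $\tau_r(w)>0$, and the claim follows. ∎

*Proof of Theorem 1.* For $p=\infty$, apply Corollary 9 with all weights equal to $1$. The case $2<p<\infty$ follows from the case $p=2$ by monotonicity of $\rho_p$.

Let $p\le2$, and take $\pi$ from Lemma 5. Then $|\pi|=1$ and $P(\pi)>\theta$. Each $(r-1)$-clique has weight at most
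$$n^{1-r}\Big(1+\frac1{r-1}\Big)^{(r-1)/(p-1)}\le n^{1-r}\,\mathrm e^{1/(p-1)}.$$
Corollary 9 completes the proof. ∎

## 4. Generalized books: proof of Theorem 2

The key is an inequality of Motzkin–Straus type that holds in every graph.

**Lemma 10.** For every weighting $x$ of a graph $G$ of order $n$,
$$P(x)\le\frac{r-1}{r+1}|x|^2+\max\Big\{\mathrm{bk}_r(G),\ \frac{(r-1)n}{r(r+1)}\Big\}\,\|x\|_2^2.$$

*Proof.* Let $\mu$ be the maximum of $P(x)-\frac{r-1}{r+1}|x|^2$ over $x\ge0$ with $\|x\|_2=1$. Let $x$ attain it, and let $S$ be the support of $x$. By Lagrange's method,
$$x(N(v))=\frac{r-1}{r+1}|x|+\mu x_v\qquad(v\in S).\tag{9}$$

If $S$ spans no $K_{r+1}$, the Motzkin–Straus theorem gives
$$\mu\le\Big(\frac{r-1}r-\frac{r-1}{r+1}\Big)|x|^2\le\frac{(r-1)n}{r(r+1)}.$$

Otherwise choose an $(r+1)$-clique $Q\subseteq S$ with $x(Q)$ maximum. For $v\in Q$, let $C_v$ be the common neighbourhood of $Q\setminus\{v\}$. By the choice of $Q$, every $u\in C_v$ has $x_u\le x_v$. Hence $x(C_v)\le\mathrm{bk}_r(G)\,x_v$.

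Every vertex $u$ has at most $r-1+|\{v\in Q:u\in C_v\}|$ neighbours in $Q$. Summing (9) over $Q$ therefore gives
$$(r-1)|x|+\mu\,x(Q)\le(r-1)|x|+\sum_{v\in Q}x(C_v)\le(r-1)|x|+\mathrm{bk}_r(G)\,x(Q).$$
So $\mu\le\mathrm{bk}_r(G)$. ∎

*Proof of Theorem 2.* Apply Lemma 10 to a nonnegative unit eigenvector for $\lambda^{(2)}(G)$. This shows that the maximum in the lemma is at least $\lambda^{(2)}(G)-\frac{r-1}{r+1}n$. If $\rho_2(G)>\theta$, this quantity exceeds $\frac{(r-1)n}{r(r+1)}$, which proves the second assertion.

For the first assertion, by monotonicity we may take $p=1+\frac3{2r+2}$. With the notation of Lemma 5, put $f=n\pi$ and $\sigma^2=\frac1n\sum_v(f_v-1)^2$. Then $f$ has mean $1$, and
$$0\le f_v\le M:=\Big(\frac r{r-1}\Big)^{2(r+1)/3}.$$

The number $M$ decreases with $r$, and $\big(\frac{M+2}3\big)^{2-p}\le\frac32$ in every case:

* for $r=2$, the left side is $\sqrt2$;
* for $r=3,4$, we have $M<3$ and $2-p<3/4$, and $(5/3)^{3/4}<3/2$;
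* for $r\ge5$, we have $M\le(5/4)^4<5/2$.

For $0\le t\le M$, Taylor's formula and Jensen's inequality give
$$\begin{aligned}\frac2p\big(t^p-1-p(t-1)\big)&=(p-1)(t-1)^2\int_0^12(1-u)\big(1+u(t-1)\big)^{p-2}\,du\\&\ge(p-1)(t-1)^2\Big(\frac{t+2}3\Big)^{p-2}\ \ge\ \frac{(t-1)^2}{r+1}.\end{aligned}$$
Average this over $t=f_v$. By (2) and Bernoulli's inequality,
$$d\ge\rho\Big(1+\frac{\sigma^2}{r+1}\Big).$$
If $\mathrm{bk}_r(G)\le\frac{(r-1)n}{r(r+1)}=\frac{\theta n}{r+1}$, then Lemma 10 applied to $\pi$ gives
$$d\le\frac{r-1}{r+1}+\frac{\theta}{r+1}(1+\sigma^2)=\theta\Big(1+\frac{\sigma^2}{r+1}\Big).$$
This contradicts $\rho>\theta$. ∎

## 5. Exponents close to 1: proof of Theorem 3

Fix $r$; implied constants may depend on it. Use the notation of Lemma 5, and put
$$\ell=q-1,\qquad L=\lambda^{q/2},\qquad h=1-D,\qquad y=1-d.$$
All probabilities refer to vertices sampled from $\pi$. Thus $\mathbb Eh=y$, and $0<y<1/r$ because $\theta<\rho\le d<1$. We must prove that $(r-1)!\,\mathrm{js}_{r+1}(G)\ge L^{r-1}$ when $\ell$ is large.

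On the support of $\pi$ we have $D>0$, and we put $\xi(v)=\sqrt d/D(v)$. By (2),
$$1/\pi_v\ge L\,\xi(v)^\ell.\tag{10}$$
Taking expectations gives $n\ge L\,\mathbb E\xi^\ell$. Since $L>\theta^{(\ell+1)/2}n$, Markov's inequality yields
$$\Pr(D\le t)\le2\Big(\frac t{\sqrt{\theta d}}\Big)^\ell\qquad(t>0).\tag{11}$$

Sample $X_1,\dots,X_{r+1}$ independently, and let $\mathcal K$ be the event that they form an $(r+1)$-clique. Conditioning on $X_r,X_{r+1}$ and using (10), we get
$$(r-1)!\,\mathrm{js}_{r+1}(G)\ge\mathbb E\Big[1_{\mathcal K}\prod_{i=1}^{r-1}\frac1{\pi_{X_i}}\Big]\ge L^{r-1}Y,\qquad Y:=\mathbb E\Big[1_{\mathcal K}\prod_{i=1}^{r-1}\xi(X_i)^\ell\Big].$$

Suppose that there is a sequence of counterexamples with $\ell\to\infty$. Each has $Y<1$. Passing to a subsequence, we may assume that $y\to y_0\in[0,1/r]$.

**Case 1: $y_0=1/r$.** By (11), $\Pr(D\le\theta-\varepsilon)\to0$ for every $\varepsilon>0$. Since $\mathbb ED\to\theta$, it follows that $D\to\theta$ in probability. Hence $\xi\ge\theta^{-1/4}$ outside a set of probability $o(1)$.

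By Corollary 9, the common neighbourhood of some edge contains $(r-1)$-cliques of total $\pi$-weight at least $r^{1-r}/30$. Those meeting the exceptional set have total weight $o(1)$. Applying (10) to the others gives
$$\mathrm{js}_{r+1}(G)\ge\Big(\frac{r^{1-r}}{30}-o(1)\Big)\big(L\theta^{-\ell/4}\big)^{r-1}.$$
This is a contradiction for large $\ell$.

**Case 2: $0<y_0<1/r$.** Fix $\eta>0$ with $\theta+\eta<\sqrt{\theta(1-y_0)}$. Call a vertex *good* if $h<1/r-\eta$. By (11), a vertex is good with probability $1-o(1)$.

Let $h^*$ be the nonincreasing rearrangement of $h$ on $[0,1]$. Thus $\Pr(h\ge h^*(t))\ge t$ and $\int_0^1h^*=y$. Put $\delta=y_0/10$, and expose the $X_i$ in order.

* For $i\le r-1$, require $X_i$ to be good, adjacent to all earlier vertices, and to satisfy $h(X_i)\ge h^*\big(\frac{i-1}r+\delta\big)$. Given the earlier requirements, this has probability at least $\delta-o(1)$.
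* Require $X_r$ to be good and adjacent to all earlier vertices. This has conditional probability at least $1/r-o(1)$.
* Require $X_{r+1}$ to be adjacent to all earlier vertices. This has conditional probability at least $r\eta$.

So all the requirements hold with probability bounded away from zero. When they hold,
$$\sum_{i=1}^{r-1}h(X_i)\ge r\int_\delta^{\delta+\theta}h^*(t)\,dt\ge(r-1)y-r\delta.$$
Since $y\le1/2$, we have $\log\xi\ge h-0.7y$. Therefore
$$\sum_{i=1}^{r-1}\log\xi(X_i)\ge0.3(r-1)y-r\delta\ge0.1\,y_0-o(1).$$
Hence $Y\to\infty$, a contradiction.

**Case 3: $y_0=0$.** The union bound gives
$$\Pr(\mathcal K)\ge1-O(y),\qquad\Pr(\mathcal K\mid X_1=v)\ge D(v)^r-\tbinom r2y.\tag{12}$$
Passing to a further subsequence, we may assume that one of the following two subcases always holds.

*Subcase (i): $y\ge\ell^{-2}$.* The function $t^r\log(1/t)/(1-t)$, given the value $1$ at $t=1$, is continuous on $(0,1]$. It exceeds $1/2$ on $[\sqrt\theta,1]$, because $\theta^{r/2}\ge1/2$. So there are constants $0<t_0<\sqrt\theta$ and $c>1/2$ such that it is at least $c$ on $[t_0,1]$.

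By (11), $\Pr(D<t_0)$ is exponentially small in $\ell$, and hence is $o(y)$. By (12),
$$\mathbb E\Big[1_{\mathcal K}\log\frac1{D(X_1)}\Big]\ge(c-o(1))\,\mathbb E\big[h\,1_{D\ge t_0}\big]\ge(c-o(1))\,y.$$
The same lower bound holds for the expectation of $\log(1/D(X_1))$ conditional on $\mathcal K$. Also $\frac12\log d=-(\frac12+o(1))y$. Jensen's inequality, conditional on $\mathcal K$, now gives
$$\log Y\ge-O(y)+\ell(r-1)\Big(c-\frac12-o(1)\Big)y>0,$$
a contradiction.

*Subcase (ii): $y<\ell^{-2}$.* Put $t_1=y^{1/(2r)}$. By (11), $\Pr(D<t_1)\le2(2t_1)^\ell=o(y)$. By (12), $\Pr(\mathcal K\mid X_1=v)\ge(1-o(1))D(v)^r$ uniformly over vertices with $D(v)\ge t_1$. We also have
$$\prod_{i=1}^{r-1}D(X_i)^{-\ell}\ge1+\sum_{i=1}^{r-1}\big(D(X_i)^{-\ell}-1\big)$$
and
$$D^r(D^{-\ell}-1)\ge D^{r-\ell}-1\ge(\ell-r)h.$$
Combining these estimates, and using $\ell\to\infty$ and $\ell y\to0$, we get
$$Y\ge(1-y)^{\ell(r-1)/2}\Big(1+(1-o(1))(r-1)\ell y\Big)=1+\Big(\frac12-o(1)\Big)(r-1)\ell y>1.$$
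This last contradiction proves Theorem 3. ∎

## 6. Constructions: proof of Corollary 4

All the lower bounds follow from Theorems 1–3 and Lemma 6. For (c), note that $\rho_p>\theta$ means $\lambda^{q/2}>\theta^{q/2}n$. It remains to prove the upper bounds.

**Parts (a) and (b).** Let $G$ have vertex set $[r+1]\times[r^2]\times[t]$. Join two vertices when they differ in both the first and the second coordinate. For $r=2$ this is a known extremal graph for books; see [3, 9].

Here $n=(r+1)r^2t$, and $G$ is regular of degree $r(r^2-1)t=\theta n$. So $\rho_p(G)\ge\theta$ for every $p$. Since $G$ contains $K_{r+1}$, it is admissible. Direct counting gives
$$\mathrm{bk}_r(G)=(r^2-r)t=\frac{r-1}{r(r+1)}n,\qquad \mathrm{js}_{r+1}(G)=\Big(\frac nr\Big)^{r-1}\prod_{i=2}^r\frac{r^2-i}{r(r+1)}.$$
The product equals $1/3$ for $r=2$ and $7/24$ for $r=3$. For $r\ge4$ it is at most
$$\Big(\frac r{r+1}\Big)^{r-1}\mathrm e^{-1/2}\le\Big(\frac45\Big)^3\mathrm e^{-1/2}<\frac13.$$
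This proves (a) and the equality in (b).

**The last assertion of (b).** Let $p\le1+\frac1{2r}$, so that $q\ge2r+1$. Comparing the power series of the logarithms gives $(1-r^{-2})^{r+1/2}<1-1/r$. Hence we can fix $\alpha$ with $(1-r^{-2})^{q/2}<\alpha<\theta$.

Let $G$ consist of $T_{r+1}(\lceil\alpha n\rceil)$ and isolated vertices. For large $n$,
$$\rho_p(G)\ge\frac r{r+1}\alpha^{2/q}-o(1)>\theta,\qquad \mathrm{bk}_r(G)=\frac{\alpha n}{r+1}+O(1).$$
Thus $B(r,p)\le\frac\alpha{r+1}<\frac{r-1}{r(r+1)}$.

**Part (c).** Fix $\alpha$ with $\theta^{q/2}<\alpha<1$. Let $G$ consist of a clique on $\lceil\alpha n\rceil$ vertices and isolated vertices. For large $n$,
$$\rho_p(G)\ge\alpha^{2/q}-o(1)>\theta,\qquad \mathrm{js}_{r+1}(G)\le\frac{(\alpha n)^{r-1}}{(r-1)!}.$$
Letting $\alpha\downarrow\theta^{q/2}$ gives $J(r,p)\le\theta^{q(r-1)/2}/(r-1)!$. ∎
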